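\documentclass[11pt]{amsproc}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\SL}{SL}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Highly regular expanders from Kazhdan quotients]{Highly regular expanders \\
from Kazhdan quotients of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(a_0,\dots,a_n)$-regular if it is $a_0$-regular and the neighbours of each vertex induce an $(a_1,\dots,a_n)$-regular graph. Conder, Lubotzky, Schillewaert and Thilmany proved that if a Wythoffian polytope of an indefinite Coxeter group $W$ has finite vertex links, then its $1$-skeleton has quotients by normal subgroups of $W$ which keep its regularity and form an infinite family of expanders. Their proof rests on superapproximation.

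In this paper we give an elementary proof of their theorem. A subgroup of finite index in $W$ maps onto a free group, and hence onto $\SL_3(\F_5[z])$. Intersecting the conjugates of the kernel gives a quotient of $W$ with property~(T), whose finite quotients supply the expanders. Apart from textbook generalities, every ingredient is proved, including the existence of the free quotient and the spectral gap.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Call a graph $(a_0)$-regular if all its vertices have degree $a_0$, and $(a_0,\dots,a_n)$-regular if moreover the neighbours of each vertex induce an $(a_1,\dots,a_n)$-regular graph. Chapman, Linial and Peled \cite{CLP} built expanders of this kind, with connected links, for $n=1$, and asked for examples with $n=2$. Conder, Lubotzky, Schillewaert and Thilmany found many such examples by means of the following theorem, whose terms are recalled in \S\ref{sec:prologue}.

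\begin{theorem}[{\cite[Theorem 1.1]{CLST}}]\label{thm:Main}
Let $(W,S)$ be an indefinite Coxeter system, and let $M\subset S$ be such that the Wythoffian polytope $\cP_{W,M}$ has finite vertex links. If the $1$-skeleton $X$ of $\cP_{W,M}$ is $(a_0,\dots,a_n)$-regular, then $W$ has normal subgroups $N_1,N_2,\dots$ for which the quotients $X/N_l$ are finite and form an infinite family of $(a_0,\dots,a_n)$-regular expanders.
\end{theorem}

The difficulty lies in the expansion. The proof in \cite{CLST}, which is the only one we know of, determines the Zariski closure of $W$ by a theorem of Benoist and de la Harpe \cite{BH}, restricts scalars, applies the superapproximation theorem of Salehi Golsefidy \cite{Sal}, and transports the result to $X$ along quasi-isometries. Superapproximation is a deep result, built on the Bourgain--Gamburd method and on growth theorems for finite groups of Lie type.

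Our aim is to prove Theorem \ref{thm:Main} with none of these tools. Superapproximation concerns the congruence subgroups of $W$, whereas the theorem leaves us free to choose the normal subgroups. We choose them with the help of two classical facts. Recall that a group is \emph{large} if some subgroup of finite index maps onto a nonabelian free group.

\begin{proposition}\label{prop:large}
If $(W,S)$ is indefinite, then $W$ is large.
\end{proposition}

\begin{proposition}\label{prop:G}
The group $G=\SL_3(\F_5[z])$ is generated by four elements, and every normal subgroup of $G$ has property~(T).
\end{proposition}

Given these, the argument is short. Some normal subgroup $H$ of finite index in $W$ maps onto $G$. If $K$ is the intersection of the $W$-conjugates of the kernel, then $H/K$ is an iterated extension of normal subgroups of $G$. So $W/K$ has property~(T), and its finite quotients expand.

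Neither proposition conceals a hard theorem: we prove each of them directly, in a page or two. The results we quote are the basic properties of the geometric representation of $W$ and the three formal properties of (T) listed in \S\ref{subsec:T}. We need no algebraic groups, no additive combinatorics and no classification of Coxeter diagrams. The spectral gap comes from the inequality $2/\sqrt5<1$.

\subsection{Outline}
After fixing notation in \S\ref{sec:prologue}, we prove Proposition \ref{prop:large} in \S\ref{sec:large} and Proposition \ref{prop:G} in \S\ref{sec:G}. Theorem \ref{thm:Main} is deduced in \S\ref{sec:quotients}, which uses only the statements of the two propositions. A reader who knows them will find the whole proof there, in about a page. The origins of the various ideas are given in \S\ref{subsec:related}.

\begin{remark}
Proposition \ref{prop:large} is due to Margulis and Vinberg \cite{MV} and to Gonciulea \cite{Gon00}, and Proposition \ref{prop:G} follows from work of Kazhdan \cite{Kaz} and of Bass, Milnor and Serre \cite{BMS}. The passage from $H$ to $W$ is a variant of an argument of Jaikin-Zapirain \cite[\S4]{Ers}. Our contribution is to see that these yield Theorem \ref{thm:Main}, and to arrange short proofs of them.
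\end{remark}

\section{Expansion, property (T) and Coxeter groups}\label{sec:prologue}

\subsection{Expander graphs}
The \emph{Cheeger constant} $h(X)$ of a finite graph $X$ is the least value of $|\partial U|/|U|$ over sets $U$ of vertices with $0<|U|\le |X|/2$, where $\partial U$ is the set of edges with exactly one end in $U$. An \emph{infinite family of expanders} is a sequence of finite graphs of bounded degree whose orders tend to infinity and whose Cheeger constants are bounded away from $0$. If a group $N$ acts on a graph $X$, then $X/N$ is the graph of $N$-orbits of vertices, two distinct orbits being adjacent when they contain adjacent vertices.

\subsection{Property (T)}\label{subsec:T}
A group $\Gamma$ with a finite generating set $\Sigma$ has \emph{property~(T)} if there is a \emph{Kazhdan constant} $\kappa>0$ such that
\[
\max_{\sigma\in\Sigma}\|\sigma\xi-\xi\|\ge\kappa\|\xi\|
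\]
for every vector $\xi$ in every unitary representation of $\Gamma$ without non-zero invariant vectors. The property does not depend on $\Sigma$. We use three standard facts \cite[1.3.6, 1.7.1, 1.7.6]{BHV}.
\begin{itemize}
\item[(T1)] A group with (T) has finite abelianisation.
\item[(T2)] A subgroup of finite index in $\Gamma$ has (T) if and only if $\Gamma$ does.
\item[(T3)] If $L$ is normal in $\Gamma$, and $L$ and $\Gamma/L$ have (T), then so does $\Gamma$.
\end{itemize}

\subsection{Coxeter systems}\label{subsec:Coxeter}
Let $W=\langle S\mid (st)^{m_{st}}=1\rangle$ be a Coxeter group, with $S$ finite. Give $\R^S$ the symmetric bilinear form $B(e_s,e_t)=-\cos(\pi/m_{st})$. The formula $sv=v-2B(v,e_s)e_s$ defines a faithful action of $W$ which preserves $B$. If $s\ne t$ and $m_{st}<\infty$, then the plane $\R e_s+\R e_t$ is positive definite, and $st$ rotates it through $2\pi/m_{st}$ and fixes its orthogonal complement pointwise \cite[Ch.~V, \S4]{Bou}. The system is \emph{indefinite} if $B(v,v)<0$ for some $v$. A \emph{root} is a vector $\beta=we_s$ with $w\in W$ and $s\in S$. It satisfies $B(\beta,\beta)=1$, and $wsw^{-1}$ is the reflection $v\mapsto v-2B(v,\beta)\beta$.

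Let $\cO$ be the ring generated by the algebraic integers $2\cos(\pi/m_{st})$, and let $\Lambda=\cO^S$. Then $W$ preserves $\Lambda$, and $2B$ is $\cO$-valued on $\Lambda$. As additive groups, $\cO$ and $\Lambda$ are free abelian of finite rank, so reduction modulo a large enough integer $k$ is injective on any given finite subset of either. The kernel $W(k)$ of the action of $W$ on $\Lambda/k\Lambda$ therefore has finite index, and it avoids any given finite subset of $W\setminus\{1\}$ once $k$ is large.

\subsection{Wythoffian polytopes}\label{subsec:Wythoff}
We need only the $1$-skeleton $X$ of $\cP_{W,M}$. Its vertices form the $W$-orbit of a point $x_0$ with stabiliser $W_0=\langle S\setminus M\rangle$, and its edges are the pairs $\{wx_0,wsx_0\}$ with $w\in W$ and $s\in M$.

As in \cite[\S7]{CLST}, finiteness of the vertex links amounts to finiteness of $W_0$, and we use the hypothesis in this form. (Indeed, automorphisms of a polytope act freely on its flags, and $W_0$ permutes the flags through $x_0$. Here $W$ is regarded as a group of automorphisms of $\cP_{W,M}$, under the usual convention that $M$ meets every component of the Coxeter diagram.) It follows that $X$ has finite degree, and that only finitely many elements of $W$ move $x_0$ by less than a given distance.

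\section{From an indefinite Coxeter group to a free group}\label{sec:large}

In this section we prove Proposition \ref{prop:large}, by cutting a finite Cayley graph along disjoint walls placed symmetrically around a polygon.

Replacing each $m_{st}=\infty$ by a large integer keeps $B$ indefinite and replaces $W$ by a quotient. Since a group with a large quotient is large, we assume throughout this section that all $m_{st}$ are finite.

\begin{lemma}\label{lem:roots}
There exist $s_0,t_0\in S$ with $m=m_{s_0t_0}\ge3$, and a root $\alpha$, such that the roots $\alpha_j=(s_0t_0)^j\alpha$, for $j\in\Z/m\Z$, satisfy $B(\alpha_i,\alpha_j)<-1$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
Let $v=\sum v_se_s$ be an eigenvector of the matrix of $B$ with eigenvalue $-\lambda<0$. Then $sv=v+2\lambda v_se_s$, so for every root $\beta$ we have
\[
\sum_{s\in S}B(v,s\beta)=\sum_{s\in S}B(sv,\beta)=(|S|+2\lambda)\,B(v,\beta).
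\]
Hence $|B(v,s\beta)|\ge(1+2\lambda/|S|)\,|B(v,\beta)|$ for some $s$. Starting from a root $e_t$ with $v_t\neq0$ and iterating, we see that $B(v,\cdot)$ is unbounded on the roots. So $B(e_{s_0},\cdot)$ is unbounded on the roots for some $s_0\in S$. There is $t_0$ with $m=m_{s_0t_0}\ge3$, as otherwise $We_{s_0}=\{\pm e_{s_0}\}$, which would give $|B(e_{s_0},we_s)|\le1$ for all $w$ and $s$.

Let $\alpha'$ be the orthogonal projection of a root $\alpha$ to the plane $\R e_{s_0}+\R e_{t_0}$. Then
\[
B(\alpha_i,\alpha_j)=1-\Bigl(1-\cos\frac{2\pi(i-j)}{m}\Bigr)B(\alpha',\alpha')
\quad\text{and}\quad
B(\alpha',\alpha')\ge B(e_{s_0},\alpha)^2 ,
\]
so any root $\alpha$ with $|B(e_{s_0},\alpha)|$ large enough will do.
\end{proof}

\subsection{Walls in a finite Cayley graph}
Fix roots $\alpha_j$ as in Lemma \ref{lem:roots}, and put $\rho=s_0t_0$. For distinct $s,t\in S$, the roots
\[
\beta_1=e_s,\quad \beta_2=se_t,\quad \beta_3=ste_s,\quad\dots
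\]
run through $2m_{st}$ equally spaced unit vectors in a Euclidean plane. We read their indices modulo $2m_{st}$, so that $\beta_{p+m_{st}}=-\beta_p$. Consider the finite subset of $\cO$ formed by the numbers $2B(\beta_p,\beta_{p'})$, for all such pairs $s,t$, together with the numbers $\pm2B(\alpha_i,\alpha_j)$. Choose $k$ so that reduction modulo $k$ is injective on this set. Then $2\not\equiv-2$, so no root is congruent to its negative modulo $k$.

Let $Y$ be the Cayley graph of the finite group $Q=W/W(k)$, on which $Q$ acts from the left. For $q\in Q$ and $s\in S$ it has a directed edge $\epsilon=(q,s)$ from $q$ to $qs$, whose reverse is $\bar\epsilon=(qs,s)$. Give $\epsilon$ the \emph{colour} $qe_s\in\Lambda/k\Lambda$. Reversing an edge negates its colour.

A \emph{polygon} is a closed path $\epsilon_1,\dots,\epsilon_{2m_{st}}$ which starts at some $q\in Q$ and spells $(st)^{m_{st}}$, with $s\neq t$. Its edge $\epsilon_p$ has colour $q\beta_p$. A \emph{wall} is a class of directed edges under the equivalence relation generated by $\epsilon_p\sim\bar\epsilon_{p+m_{st}}$, for all polygons and all $p$. Thus all edges of a wall have the same colour, and $Q$ permutes the walls. Choose a wall $Z_0$ of colour $\alpha$, and for $j\in\Z/m\Z$ let $Z_j=\rho^jZ_0$, which has colour $\alpha_j$. We say that an edge has \emph{type $j$} if it or its reverse lies in $Z_j$, and that it is \emph{cut} if it has a type.

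\begin{lemma}\label{lem:polygon}
A cut edge has only one type $j$, and only one of its two directions lies in $Z_j$. Along a polygon, either no edge is cut, or exactly two are. In the latter case they occupy opposite positions, and for some $j$ one of them lies in $Z_j$, as does the reverse of the other.
\end{lemma}

\begin{proof}
Suppose that the edges $\epsilon_p$ and $\epsilon_{p'}$ of a polygon have types $i$ and $j$. Comparing colours gives $2B(\beta_p,\beta_{p'})\equiv\pm2B(\alpha_i,\alpha_j)$ modulo $k$, and by the choice of $k$ this is an equality. Since $|B(\beta_p,\beta_{p'})|\le1$, Lemma \ref{lem:roots} forces $i=j$. Then $\beta_p=\pm\beta_{p'}$, so the positions $p$ and $p'$ are equal or opposite. As every edge lies on a polygon, the case $p=p'$ shows that types are unique. The direction is unique because $\alpha_j\not\equiv-\alpha_j$. The rest follows from the definition of a wall.
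\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}
Delete the cut edges from $Y$, and call the remaining connected components \emph{pieces}. By Lemma \ref{lem:polygon}, the two arcs of a polygon between its cut edges are uncut. Hence the initial vertices of all the edges of $Z_j$ lie in a single piece, and so do their terminal vertices. Let $\Theta$ be the graph, possibly with loops and multiple edges, whose vertices are the pieces and which has for each $j$ one edge $\theta_j$ from the first of these two pieces to the second. Map $Y$ onto $\Theta$ by collapsing each piece and sending the edges of $Z_j$ to $\theta_j$. Let $C_0$ be the piece containing $1$.

The words in $S$ which represent elements of $W(k)$ are the closed paths in $Y$ based at $1$. Two of them represent the same element exactly when they differ by inserting and deleting backtracks and polygons. By Lemma \ref{lem:polygon}, the image of a polygon in $\Theta$ is a constant path or a backtrack. We thus obtain a homomorphism
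\[
W(k)\longrightarrow\pi_1(\Theta,C_0),
\]
which is onto because the pieces are connected. It remains to show that the free group $\pi_1(\Theta,C_0)$ has rank at least $2$.

The element $\rho$ acts on $\Theta$, sending $\theta_j$ to $\theta_{j+1}$. It preserves the polygon which starts at $1$ and spells $(s_0t_0)^m$. If that polygon had a cut edge, it would have edges of all types, contrary to Lemma \ref{lem:polygon}. So it lies in $C_0$, and $\rho C_0=C_0$. As $\Theta$ is connected, some edge $\theta_j$ is incident with $C_0$, and therefore all $m$ of them are.

We claim that every piece $C\ne C_0$ is incident with at least two edges of $\Theta$. Suppose that $C$ is incident only with $\theta_j$, so that its boundary in $Y$ consists of the edges of type $j$. Let $r\in Q$ be the image of the reflection in $\alpha_j$. If $(q,s)\in Z_j$, then $qe_s\equiv\alpha_j$, so $qsq^{-1}=r$ in $Q$. Thus $rq=qs$, and $r$ reverses every edge of type $j$. The sets $C$ and $rC$ are then distinct and have the same boundary. As $Y$ is connected, they are complementary, and $|C|=|Q|/2$. But $\rho C$ is another piece of the same size, incident only with $\theta_{j+1}$, and together they leave no room for $C_0$. This proves the claim.

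Each edge of $\Theta$ has at most one end other than $C_0$, so $\Theta$ has at most $1+m/2$ vertices. Since it has $m$ edges, its fundamental group has rank at least $m/2>1$. \qed

\section{A group whose normal subgroups all have property (T)}\label{sec:G}

In this section we prove Proposition \ref{prop:G}. Let $R=\F_5[z]$ and $G=\SL_3(R)$. For $0\ne f\in R$, let $G(f)$ be the kernel of reduction modulo $f$, a normal subgroup of finite index. By the Euclidean algorithm, $G$ is generated by the elementary matrices $E_{ij}(r)$ with $r\in R$. These satisfy
\begin{equation}\label{eq:commutator}
[E_{ij}(r),E_{jk}(r')]=E_{ik}(rr')\qquad\text{for distinct } i,j,k .
\end{equation}
Starting from $E_{12}(1)$, $E_{23}(1)$, $E_{31}(1)$ and $E_{31}(z)$, this relation yields all $E_{ij}(1)$, then all $E_{ij}(z)$, and then all $E_{ij}(z^l)$. So these four elements generate $G$. In view of (T2), the proposition now follows from the next two lemmas.

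\begin{lemma}\label{lem:T}
The group $G$ has property~(T).
\end{lemma}

\begin{proof}
The finite abelian $5$-groups $A_1=E_{12}(\F_5)$, $A_2=E_{23}(\F_5)$ and $A_3=E_{31}(\F_5+\F_5z)$ generate $G$. In a unitary representation of $G$, let $P_i=|A_i|^{-1}\sum_{a\in A_i}a$ be the orthogonal projection onto the $A_i$-invariant vectors. Put $\Delta_i=1-P_i$ and $\delta=1/\sqrt5$. We claim that
\begin{equation}\label{eq:pair}
(\Delta_i+\Delta_j)^2\ge(1-\delta)(\Delta_i+\Delta_j)\qquad\text{for } i\ne j .
\end{equation}

The group $\langle A_i,A_j\rangle$ is finite and its commutators are central, since up to reordering the basis it is a group of unitriangular $3\times3$ matrices with entries of degree at most $1$. It is enough to check \eqref{eq:pair} in an irreducible representation of this group. There $aba^{-1}b^{-1}$ acts as a scalar $\chi(a,b)$, which is multiplicative in $a\in A_i$ and in $b\in A_j$. If $\chi$ is trivial, then the projections $\Delta_i$ and $\Delta_j$ commute and \eqref{eq:pair} is clear. Otherwise, the elements $b$ with $\chi(\cdot,b)=1$ form a subgroup of index at least $5$ in $A_j$. For every other $b$ we have $P_ibP_i=0$, because
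\[
P_ibP_i=P_iaba^{-1}P_i=\chi(a,b)P_ibP_i\qquad\text{for all } a\in A_i .
\]
Averaging over $b$ gives $\|P_iP_j\|^2=\|P_iP_jP_i\|\le1/5$. Now for the block row $D=(P_i\ \ P_j)$ we have
\[
\|P_i+P_j\|=\|DD^*\|=\|D^*D\|=\left\|\begin{pmatrix}P_i&P_iP_j\\P_jP_i&P_j\end{pmatrix}\right\|\le1+\delta .
\]
Hence $\Delta_i+\Delta_j\ge1-\delta$, and \eqref{eq:pair} follows.

Put $\Delta=\Delta_1+\Delta_2+\Delta_3\geq 0$. Summing \eqref{eq:pair} over the three pairs gives $\Delta^2+\Delta\ge2(1-\delta)\Delta$, that is,
\[
\Delta^2\ge(1-2\delta)\Delta,\qquad\text{where } 1-2\delta>0 .
\]
If there are no non-zero $G$-invariant vectors, then $\ker\Delta=0$, and so $\Delta\ge1-2\delta$ by the spectral theorem. For every vector $\xi$ we then have
\[
(1-2\delta)\|\xi\|^2\le\sum_{i}\|\xi-P_i\xi\|^2\le3\max_{a\in A_1\cup A_2\cup A_3}\|a\xi-\xi\|^2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:normal}
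Every normal subgroup $L\ne\{1\}$ of $G$ has finite index.
\end{lemma}

\begin{proof}
Let $u_1,u_2,u_3$ be the standard basis of the module $R^3$ of columns. For a column $x$ and a row $y$ with $yx=0$, consider the \emph{transvection} $T(x,y)=1+xy\in G$. When either argument is fixed, $T$ turns sums in the other argument into products. Every transvection is conjugate in $G$ to some $E_{12}(r)$: use the Euclidean algorithm to move $x$ into $Ru_1$, and then again, on the last two coordinates, to move $y$ into $Ru_2^\top$.

\smallskip
First, we find a non-trivial transvection in $L$. Let $1\neq g\in L$. The centre of $G$ is trivial, because $1$ is the only cube root of unity in $R$. So $h=(gEg^{-1})E^{-1}\in L$ is non-trivial for some elementary matrix $E$. Each of its two factors fixes a plane in $\F_5(z)^3$ pointwise, so $h$ fixes a non-zero vector of $R^3$, and after conjugating we may assume that $hu_1=u_1$. For every row $y$ with $yu_1=0$, the group $L$ then contains
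\[
h^{-1}\,T(u_1,y)\,h\,T(u_1,y)^{-1}=T(u_1,yh-y).
\]
Either one of these transvections is non-trivial, or the last two rows of $h-1$ vanish and $h$ is itself a transvection.

Thus $E_{12}(f)\in L$ for some $f\ne0$. Applying \eqref{eq:commutator} twice gives $E_{12}(fR)\subset L$, so $L$ contains every transvection in $G(f)$. Consequently, the image of $T(x,y)$ in $G/L$ is unchanged when one of $x$ and $y$ is altered by a multiple of $f$, as long as $yx$ remains $0$.

\smallskip
Second, we show that $G(f^2)$ is central modulo $L$. Let $g\in G(f^2)$, and put
\[
x=gu_1,\qquad y=u_2^\top g^{-1},\qquad y'=(u_2+fu_3)^\top g^{-1}.
\]
Then $y'=(f^2a,\ 1+f^2b,\ f+f^2c)$ for some $a,b,c\in R$. Put $x'=(1+fc,\ 0,\ -fa)^\top$. We have $x\equiv x'\equiv u_1$ and $y\equiv y'\equiv u_2^\top$ modulo $f$, while $yx=y'x=y'x'=u_2^\top x'=0$. So for every $r\in R$, the following equalities hold in $G/L$:
\[
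gE_{12}(r)g^{-1}=T(rx,y)=T(rx,y')=T(rx',y')=T(rx',u_2^\top)=T(ru_1,u_2^\top)=E_{12}(r).
\]
Being normal, $G(f^2)$ therefore commutes modulo $L$ with all conjugates of $E_{12}(R)$, and these generate $G$.

In particular, $L$ contains the commutator subgroup of $G(f^2)$. This has finite index in $G$, by Lemma \ref{lem:T}, (T2) and (T1).
\end{proof}

\section{Kazhdan quotients of indefinite Coxeter groups}\label{sec:quotients}

Theorem \ref{thm:Main} asks for subgroups which are normal in $W$ itself, and not merely in a subgroup of finite index. This is why we need property~(T) for all the normal subgroups of $G$.

\begin{proposition}\label{prop:quotient}
Let $\Gamma$ be a finitely generated large group, and $\Gamma_0$ a subgroup of finite index. Then $\Gamma$ has normal subgroups $K$ and $N_1,N_2,\dots$, with $K\subset N_l\subset\Gamma_0$, such that $\Gamma/K$ has property~(T) and the indices $[\Gamma:N_l]$ are finite and tend to infinity.
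\end{proposition}

\begin{proof}
A subgroup of index at least $3$ and finite in a nonabelian free group is free of rank at least $4$. Hence $\Gamma$ has a normal subgroup $H\subset\Gamma_0$ of finite index which maps onto a free group of rank $4$, and Proposition \ref{prop:G} gives a surjection $\varphi\colon H\to G$. Let $g_1,\dots,g_d$ represent the cosets of $H$ in $\Gamma$, and define surjections $\varphi_i\colon H\to G$ by $\varphi_i(h)=\varphi(g_ihg_i^{-1})$. Put
\[
K=\bigcap_{i=1}^d\ker\varphi_i
\qquad\text{and}\qquad
N_l=\bigcap_{i=1}^d\varphi_i^{-1}\bigl(G(z^l)\bigr).
\]
These are the intersections of all $\Gamma$-conjugates of $\ker\varphi$ and of $\varphi^{-1}(G(z^l))$ respectively, so they are normal in $\Gamma$. The index of $N_l$ is finite, and is at least $[G:G(z^l)]\ge5^l$.

Let $K_0=H$ and $K_i=K_{i-1}\cap\ker\varphi_i$, so that $K_d=K$. Since $K_{i-1}$ is normal in $H$ and $\varphi_i$ is onto, the group $K_{i-1}/K_i\cong\varphi_i(K_{i-1})$ is a normal subgroup of $G$. It has (T) by Proposition \ref{prop:G}. So $H/K$ has (T) by (T3), and $\Gamma/K$ has (T) by (T2).
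\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}\label{subsec:proof-Main}
By \S\ref{subsec:Coxeter} and \S\ref{subsec:Wythoff}, some subgroup $\Gamma_0$ of finite index in $W$ avoids the finitely many elements $w\ne1$ with $d_X(x_0,wx_0)\le3$. As $W$ is large by Proposition \ref{prop:large}, we may apply Proposition \ref{prop:quotient} to $W$ and $\Gamma_0$. Let $\kappa$ be a Kazhdan constant for $W/K$ with respect to the image of $S$, and let $N$ be one of the subgroups $N_l$.

\smallskip
\emph{Size.} The group $W/N$ acts transitively on the vertices of $X/N$. So the fibres of the orbit map $\pi\colon W/N\to X/N$, $wN\mapsto Nwx_0$, have a common size $b$, and $b\le|W_0|$. Hence the graphs $X/N_l$ are finite and their orders tend to infinity.

\smallskip
\emph{Regularity.} Since $N$ is normal and $W$ is vertex-transitive, each non-trivial element of $N$ moves every vertex of $X$ by at least $4$. The neighbours of a vertex $x$ therefore map bijectively onto the neighbours of its image in $X/N$. If two neighbours $y,y'$ of $x$ have adjacent images, then $y$ is adjacent to $gy'$ for some $g\in N$. The path $y',x,y,gy'$ has length $3$, so $g=1$, and $y$ is adjacent to $y'$. Thus the neighbours of $x$ and those of its image induce isomorphic graphs, and $X/N$ is $(a_0,\dots,a_n)$-regular.

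\smallskip
\emph{Expansion.} Let $U$ be a non-empty set of at most half the vertices of $X/N$. Let $\xi$ be the indicator function of $\pi^{-1}(U)$ minus its mean, so that $\|\xi\|^2\ge b|U|/2$. The group $W/K$ acts by right translation on the functions of sum zero on $W/N$, without non-zero invariant vectors. Hence for some $s\in S$,
\[
\|s\xi-\xi\|^2\ge\kappa^2\,b\,|U|/2 .
\]
The left-hand side counts the elements $q\in W/N$ for which exactly one of $\pi(q)$ and $\pi(qs)$ lies in $U$. Each such $q$ gives an edge $\{\pi(q),\pi(qs)\}$ of $\partial U$, and a given edge arises from at most $2b$ elements $q$. So $|\partial U|\ge\kappa^2|U|/4$. Thus $h(X/N_l)\ge\kappa^2/4$ for every $l$, and the theorem is proved. \qed

\begin{remark}
The graphs $X/N_l$ are connected and have the same vertex neighbourhoods as $X$, so they also inherit any connectivity of links which $X$ has. They can therefore serve in all the examples drawn from Theorem \ref{thm:Main} in \cite{CLST}.

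The proof in \cite{CLST} yields something beyond the statement of the theorem, namely that congruence quotients of $X$ expand. We do not recover this. Our subgroups $N_l$ come from congruence subgroups of $G$ rather than of $W$, and they all contain $K$.
\end{remark}

\subsection{Related work}\label{subsec:related}
The closest precedent for Proposition \ref{prop:quotient} is Jaikin-Zapirain's theorem, published in \cite[\S4]{Ers}, that a finitely generated group has an infinite quotient with (T) as soon as a subgroup of finite index has one. He passes to an unspecified just-infinite quotient and intersects the conjugates of its kernel. Such a quotient might have no non-trivial finite images, which is why we work with the explicit group $G$. In \S\ref{subsec:proof-Main}, the step from (T) to expansion is that of Margulis \cite{Mar}, and the use of displacement $4$ to preserve regularity comes from \cite[\S4]{CLST}. Largeness also appears in \cite[\S5]{CLST}, where it serves to produce quotients which do \emph{not} expand.

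Cutting a finite cover along hypersurfaces, with a reflection to show that they do not separate, is an idea of Millson \cite{Mil}. Lubotzky \cite{Lub} obtained free quotients of hyperbolic lattices from such hypersurfaces, and related arguments for Coxeter groups appear in \cite{Gon97,CLR,MV,Gon00}. Section \ref{sec:large} follows this line, and is shortened by the use of the rotation $\rho$. Triples of roots with pairwise products at most $-1$ were found earlier by Edgar \cite{Edg}.

The proof of Lemma \ref{lem:T} is the angle method of Dymara and Januszkiewicz \cite{DJ}, as applied to elementary matrices by Ershov and Jaikin-Zapirain \cite{EJ} and by Kassabov \cite{Kas}. We have written it as an inequality between $\Delta^2$ and $\Delta$, in the manner of Ozawa \cite{Oza}. The proof of Lemma \ref{lem:normal} combines the classical commutator argument with a calculus of transvections in the style of van der Kallen \cite{vdK}.

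Finally, Friedgut and Iluz \cite{FI} construct highly regular expanders of every level, with connected links, from coset complexes and a graph product. Their graphs are not obtained as quotients of a prescribed polytope, so their method does not give Theorem \ref{thm:Main}.

\end{document}
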